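\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Fbar}{\bar{F}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\kum}[2]{\langle #1,#2\rangle_{n}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\red}{red}

\title[Characters and reductions of Mordell--Weil groups]
{Characters of Mordell--Weil groups and a theorem of Weston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Fix a number field $F$ and an abelian variety $A$ over it. Each place $v$ of
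good reduction, with residue field $k_{v}$, gives a homomorphism
$\red_{v} : A(F) \to A(k_{v})$. In 2002 Gajda asked how much these maps know
about subgroups of $A(F)$.

\begin{question}
If a point of $A(F)$ belongs to a subgroup $\Sigma \subseteq A(F)$ modulo all
but finitely many places, must it belong to $\Sigma$?
\end{question}

Weston \cite{Weston} showed that when $\End_{F} A$ is commutative, such a
point belongs to $\Sigma + A(F)_{\tors}$. We give a short proof of his
theorem, based on duality for finite abelian groups. At the cost of one more
paragraph the proof also disposes of the torsion, and we state the result in
this stronger form.

\begin{mainthm}
Suppose that $\End_{F} A$ is commutative. If a point $x \in A(F)$ and a
subgroup $\Sigma \subseteq A(F)$ satisfy $\red_{v} x \in \red_{v} \Sigma$ for
all but finitely many $v$, then $x \in \Sigma$.
\end{mainthm}

The analogous statement for the multiplicative group is due to Schinzel
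\cite{Schinzel}. For abelian varieties, the closest work after \cite{Weston} is
that of Banaszak and Kraso\'n \cite{BK} and of Jossen \cite{Jossen}. The former
extend Weston's theorem, with its torsion term, to varieties whose simple
factors occur with small multiplicity; the latter obtains $x \in \Sigma$ for
geometrically simple $A$. For arbitrary $A$ the answer is negative
\cite{BK,JP}, although it is positive for certain kinds of $\Sigma$
\cite{GG,Perucca}. The removal of the torsion term from Weston's theorem is
recorded as an open problem in \cite{Perucca}, and we know of no earlier
solution.

The proofs in \cite{Weston}, \cite{BK} and \cite{Jossen} all determine, up to
bounded index, the Galois groups of the fields of $p^{n}$-division points of
$A(F)$, by the method of Bashmakov and Ribet \cite{Ribet}. The answer involves
the structure of $A(F)$ as a module over $\End_{F} A$. Since $\Sigma$ need not
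be a submodule, a good deal of algebra is then needed to apply it. We use
neither this determination nor the module structure. Apart from the
Mordell--Weil and Chebotarev theorems, we quote only the theorems of Faltings
and Bogomolov on the Galois action on torsion points, both of which are also
used in \cite{BK} and \cite{Jossen}.

The idea is easiest to see modulo a prime $p$ for which the Galois module
$A[p]$ is irreducible and the map $A(F)/p \to A(F(A[p]))/p$ is injective.
Suppose that $\chi : A(F) \to \Z/p$ kills $\Sigma$ but not $x$. Choose any
non-zero linear form $t : A[p] \to \Z/p$. As $\sigma$ runs over the Galois
automorphisms fixing $A[p]$, the maps
\[
y \mapsto t(\sigma z - z), \qquad \text{where } pz = y,
\]
form a group of characters of $A(F)/p$. If they all kill $y$, then the points
$\sigma z - z$ form a Galois submodule of $\ker t$. This submodule must be
zero, so $y \in pA(F)$. By duality our group therefore contains every character
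of $A(F)/p$, and $\chi$ arises from some $\sigma$. At any place $v$ with
Frobenius $\sigma$, the map $\chi$ kills $\ker \red_{v}$, whence
$\red_{v} x \notin \red_{v} \Sigma$. In general we argue in the same way modulo
$p^{n}$. Commutativity is needed only to find a character $t$ of
$A[p^{\infty}]$ whose kernel contains no infinite Galois submodule.

Section~\ref{s:k} contains three lemmas. In Section~\ref{s:char} we carry out
the duality argument, and in Section~\ref{s:sub} we deduce the theorem.
Section~\ref{s:nc}, which is not needed for the theorem, shows that the same
proof recovers Jossen's result and removes the torsion term from that of
Banaszak and Kraso\'n.

Several ingredients are borrowed. Lemma~\ref{l:sah} is the usual application of
Sah's lemma to a homothety (compare \cite{Ribet}), and Lemma~\ref{l:frob} is a
standard use of Frobenius elements; we include their proofs. Weston too begins
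by separating $x$ from $\Sigma$ with a linear form, and our character $t$ plays
a role like that of his ``full map'' $\End_{F} A \to \Z$. Composites of linear
forms with elements of a Galois Lie algebra occur in \cite{Jossen}. Homotheties
that fix prescribed division points, which we use to treat torsion, appear in
\cite[Proposition 2.11]{GG} and \cite[Theorem 3.3]{BK}. Our contribution is to
fix a single character $t$ first and then apply duality, as in
Proposition~\ref{p:char}.

\section{Kummer theory} \label{s:k}

\subsection{The Kummer pairing} \label{s:pair}

Fix a prime $p$. By a \emph{character} of an abelian group we mean a
homomorphism to $\Qp/\Zp$. Put $G = \Gal(\Fbar/F)$, let $T$ be the $p$-adic
Tate module of $A$, and put $V = T \otimes_{\Zp} \Qp$, so that
$A[p^{\infty}] = V/T$. The two results that we quote are as follows.

\begin{itemize}
\item[(F)] (Faltings \cite[S\"atze 3 and 4]{Faltings}.) The $\Qp[G]$-module $V$
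is semisimple, and its endomorphism algebra is $\End_{F} A \otimes \Qp$. Hence
each $G$-stable subspace of $V$ is the image of an idempotent of
$\End_{F} A \otimes \Qp$.
\item[(B)] (Bogomolov \cite[Corollaire 1]{Bogomolov}.) For any finite extension
$L/F$, the image of $\Gal(\Fbar/L)$ in $\Aut T$ contains an open subgroup of
the scalars $\Zp^{\times}$. Hence for every large $n$ some element of
$\Gal(\Fbar/L)$ acts on $A[p^{\infty}]$ as $1+p^{n}$.
\end{itemize}

Let $G_{n}$ be the kernel of the action of $G$ on $A[p^{n}]$. Let $L_{n}$ be
the field generated over $F$ by all $z \in A(\Fbar)$ with $p^{n}z \in A(F)$; it
is a finite Galois extension of $F$, since $A(F)$ is finitely generated. The
\emph{Kummer pairing} $G_{n} \times A(F) \to A[p^{n}]$ is given by
\[
\kum{\sigma}{y} = \sigma z - z, \qquad \text{where } p^{n}z = y.
\]
It does not depend on the choice of $z$, and it is additive in each variable.
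For $g \in G$ we may use $gz$ in place of $z$, which shows that
\begin{equation} \label{eq:equiv}
\kum{g\sigma g^{-1}}{y} = g\kum{\sigma}{y}.
\end{equation}

\begin{lemma} \label{l:sah}
There is an $m \geq 1$, independent of $n$, such that every $y \in A(F)$ with
$\kum{G_{n}}{y} = 0$ satisfies $p^{m}y \in p^{n}A(F)$.
\end{lemma}
\begin{proof}
By (B) there are $m \geq 1$ and $\rho \in G$ such that $\rho$ acts on
$A[p^{\infty}]$ as $1+p^{m}$. Choose $z$ with $p^{n}z = y$ and put
$u = (1+p^{m}-\rho)z$, so that $p^{n}u = p^{m}y$. The point $z$ is fixed by
$G_{n}$, and $\rho$ is central in $G/G_{n}$. Thus for all $g \in G$ we have
\[
gu - u = (1+p^{m}-\rho)(gz - z),
\]
which is zero because $gz - z \in A[p^{n}]$. Hence $u \in A(F)$.
\end{proof}

\subsection{Generic characters} \label{s:gen}

Call a character $t$ of $A[p^{\infty}]$ \emph{generic} if there is a $k \geq 0$
such that, for $a \in A[p^{\infty}]$,
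\begin{equation} \label{eq:gen}
t(ga) = 0 \text{ for all } g \in G \quad \Longrightarrow \quad p^{k}a = 0.
\end{equation}

\begin{lemma} \label{l:gen}
If $\End_{F} A$ is commutative, then any character of a finite subgroup of
$A[p^{\infty}]$ extends to a generic character of $A[p^{\infty}]$.
\end{lemma}
\begin{proof}
Identify the character group of $V/T$ with the lattice $T^{*} \subseteq V^{*}$
of linear forms $V \to \Qp$ that map $T$ into $\Zp$. Since $\Qp/\Zp$ is
divisible, the given character has extensions to $V/T$. They form a coset $U$
of a subgroup of finite index in $T^{*}$, so $U$ is open in $V^{*}$.

A commutative algebra of finite dimension has only finitely many idempotents,
so by (F) there are only finitely many $G$-stable subspaces of $V$. As $U$ is
not covered by finitely many proper subspaces of $V^{*}$, some $t \in U$
vanishes on no non-zero $G$-stable subspace of $V$.

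For such a $t$ we have $\bigcap_{g \in G} \ker(t \circ g) = 0$ in $V$. The
forms $t \circ g$ therefore span $V^{*}$, and their $\Zp$-span contains
$p^{k}T^{*}$ for some $k$. If they all kill $a \in V/T$, then every character
of $V/T$ kills $p^{k}a$, and so $p^{k}a = 0$.
\end{proof}

\subsection{Frobenius elements} \label{s:frob}

The pairing is tied to reduction by the next lemma.

\begin{lemma} \label{l:frob}
For each $\sigma \in G_{n}$ there is a set of places $v$ of $F$, of positive
density, such that $\kum{\sigma}{y} = 0$ for all $y \in \ker \red_{v}$.
\end{lemma}
\begin{proof}
Consider the places $v \nmid p$ of good reduction, unramified in $L_{n}$, such
that $\sigma|_{L_{n}}$ is the Frobenius element of some place $w$ of $L_{n}$
over $v$. They have positive density by Chebotarev's theorem. Reduction at $w$
maps $A[p^{n}]$ bijectively onto the $p^{n}$-torsion of $A(k_{w})$. If
$\red_{v} y = 0$ and $p^{n}z = y$, we can therefore change $z$ by an element of
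$A[p^{n}]$ so that $\red_{w} z = 0$. Since $\sigma$ fixes $w$, also
$\red_{w} \sigma z = 0$. Thus $\sigma z - z \in A[p^{n}]$ reduces to zero, and
so is zero.
\end{proof}

\section{Mordell--Weil groups and their reductions} \label{s:mw}

\subsection{Characters from Galois elements} \label{s:char}

The following proposition makes no assumption on $\End_{F} A$.

\begin{proposition} \label{p:char}
Let $\chi$ be a character of $A(F)$, and let $t$ be a generic character of
$A[p^{\infty}]$ that agrees with $\chi$ on $A(F)[p^{\infty}]$. Then for every
large $n$ there is a $\sigma \in G_{n}$ such that
\[
\chi(y) = t\bigl(\kum{\sigma}{y}\bigr) \quad \text{for all } y \in A(F).
\]
\end{proposition}
\begin{proof}
Put $b = k+m$, with $k$ as in (\ref{eq:gen}) and $m$ as in Lemma~\ref{l:sah}.
Since $A(F)$ is finitely generated, we may take $n > b$ so large that
$p^{n-b}\chi = 0$. Then $\chi$ is a character of the finite $p$-group
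$A(F)/p^{n}A(F)$. The maps $t(\kum{\sigma}{\cdot\,})$ for $\sigma \in G_{n}$
form a subgroup $X$ of its character group. By duality, to prove that
$\chi \in X$ it is enough to show that $\chi(y) = 0$ for each $y \in A(F)$
killed by $X$.

For such a $y$ the group $\kum{G_{n}}{y}$ lies in $\ker t$, and it is
$G$-stable by (\ref{eq:equiv}). Hence $\kum{G_{n}}{p^{k}y} = 0$ by
(\ref{eq:gen}). Lemma~\ref{l:sah} now gives $p^{b}y = p^{n}u$ for some
$u \in A(F)$; that is,
\[
y = y_{0} + p^{n-b}u \quad \text{with } y_{0} \in A(F)[p^{b}].
\]
Thus $\chi(y) = \chi(y_{0})$. If $\chi$ kills $A(F)_{\tors}$, which is the only
case needed for Weston's theorem, the proof is complete.

In general, for $n$ large (B) provides a $\tau \in \Gal(\Fbar/L_{b})$ acting on
$A[p^{\infty}]$ as $1+p^{n}$; in particular $\tau \in G_{n}$. We have
$\kum{\tau}{y_{0}} = y_{0}$, because the $p^{n}$-th roots of $y_{0}$ lie in
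$A[p^{\infty}]$, where $\tau - 1 = p^{n}$. We have $\kum{\tau}{p^{n-b}u} = 0$,
because a $p^{b}$-th root of $u$ is a $p^{n}$-th root of $p^{n-b}u$ defined
over $L_{b}$. Therefore $\kum{\tau}{y} = y_{0}$, and since $X$ kills $y$,
\[
\chi(y_{0}) = t(y_{0}) = t\bigl(\kum{\tau}{y}\bigr) = 0. \qedhere
\]
\end{proof}

\subsection{Subgroups} \label{s:sub}

The theorem of the introduction follows at once from the next statement.

\begin{proposition} \label{p:main}
Suppose that $\End_{F} A$ is commutative. If $x \in A(F)$ lies outside a
subgroup $\Sigma \subseteq A(F)$, then $\red_{v} x \notin \red_{v} \Sigma$ for
a set of places $v$ of positive density.
\end{proposition}
\begin{proof}
As $A(F)/\Sigma$ is finitely generated, there are a prime $p$ and a character
$\chi : A(F) \to \Qp/\Zp$ with $\chi(\Sigma) = 0$ and $\chi(x) \neq 0$. By
Lemma~\ref{l:gen}, the restriction of $\chi$ to the finite group
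$A(F)[p^{\infty}]$ extends to a generic character $t$. By
Proposition~\ref{p:char}, $\chi = t(\kum{\sigma}{\cdot\,})$ for some $n$ and
some $\sigma \in G_{n}$. By Lemma~\ref{l:frob}, $\chi$ then kills
$\ker \red_{v}$ for a set of $v$ of positive density. For these $v$ we have
$x \notin \Sigma + \ker \red_{v}$, as required.
\end{proof}

\subsection{Non-commutative endomorphism rings} \label{s:nc}

Commutativity entered only in the second paragraph of the proof of
Lemma~\ref{l:gen}. It can be replaced there by the bound on multiplicities
introduced in \cite{BK}.

\begin{proposition} \label{p:nc}
Let $A$ be $F$-isogenous to $\prod A_{i}^{e_{i}}$, with the $A_{i}$ simple and
pairwise non-isogenous over $F$, and put $D_{i} = \End_{F} A_{i} \otimes \Q$.
Then Lemma~\ref{l:gen} and Proposition~\ref{p:main} remain true if
commutativity is replaced by the condition
\[
e_{i} \dim_{\Q} D_{i} \leq 2 \dim A_{i} \quad \text{for all } i.
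\]
\end{proposition}
\begin{proof}
Given a non-empty open set $U \subseteq V^{*}$, we must find a $t \in U$ that
vanishes on no non-zero $G$-stable subspace of $V$. Put
$E = \End_{F} A \otimes \Q = \prod M_{e_{i}}(D_{i})$. By (F), it is enough to
find a $t \in U$ for which the map
\[
\mu_{t} : E \otimes \Qp \to V^{*}, \qquad \alpha \mapsto t \circ \alpha
\]
is injective.

Embed $\Fbar$ in $\CC$. By hypothesis the right $D_{i}$-vector space
$H_{i} = H^{1}(A_{i}(\CC),\Q)$ contains $e_{i}$ independent vectors. These form
a row in $H_{i}^{e_{i}}$ that is killed by no non-zero matrix in
$M_{e_{i}}(D_{i})$. Together the rows give an element $t_{0}$ of
$H^{1}(A(\CC),\Q) = \bigoplus H_{i}^{e_{i}}$ such that
$\alpha \mapsto t_{0} \circ \alpha$ is injective on $E$. Since
$H^{1}(A(\CC),\Q) \otimes \Qp = V^{*}$, tensoring with $\Qp$ shows that
$\mu_{t_{0}}$ is injective. Some maximal minor of $\mu_{t}$ is therefore a
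non-zero polynomial in $t$, and it cannot vanish identically on $U$.
\end{proof}

The condition holds whenever all $e_{i}$ equal $1$, so Proposition~\ref{p:nc}
contains the main theorem of \cite{Jossen}. Moreover, if
$\red_{v} x \in \red_{v} \Sigma$ for all but finitely many $v$, then the same
is true over any finite extension of $F$. To conclude that $x \in \Sigma$ it is
thus enough that the condition hold over one such extension. This gives
\cite[Theorem A]{BK} without its torsion term.

\end{document}
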